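\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{Uniform Rellich inequalities and unique continuation at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weighted Rellich--Sobolev inequalities, with constants independent of the power of the weight, when the singular point lies on the boundary of a convex or $C^{1,\delta}$ domain of $\R^N$, $N\ge3$. We apply them to nonzero solutions of $\Delta u=Vu$ which vanish on an open part of the boundary. For $V$ in the optimal class $L^{N/2}$, the normal derivative is nonzero almost everywhere on that part. Strong unique continuation holds at each of its points if $V\in L^s$ with $s>N/2$, and also with $s=N/2$ if $N=3,4$. For $s=N/2$ and $N\ge8$ it fails at the vertex of a convex polyhedral cone.
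\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{L}
L=\Delta+c\frac{x}{|x|^2}\cdot\nabla-\frac{b}{|x|^2},\qquad b,c\in\R,
\end{equation}
with Dirichlet conditions in a bounded domain $\Om\subset\R^N$, $N\ge3$, which has the origin on its boundary. We set
\[
p=\frac{2N}{N+2},\qquad q=\frac{2N}{N-2}
\]
and look for inequalities modelled on
\begin{equation}\label{JK}
\||x|^\alpha Lu\|_p\ge C\||x|^\alpha u\|_q
\end{equation}
whose constant does not degenerate as $\alpha\to-\infty$.

Inequality \eqref{JK} is the Sobolev form of the weighted Rellich inequality $\||x|^\alpha Lu\|_s\ge C\||x|^{\alpha-2}u\|_s$, which originates in \cite{rellich}. In $\R^N$ the latter holds except for a discrete set of exponents $\alpha$, determined by the spectrum of the sphere. This was shown by Caldiroli and Musina \cite{CM} for $L=\Delta$, $s=2$, and by Metafune, Sobajima and Spina \cite{MSS} in general. Metafune, Negro, Sobajima and Spina \cite{MNSS} found the admissible exponents in smooth bounded domains containing the origin, and proved logarithmic substitutes at the exceptional ones. In these results $\alpha$ is fixed.

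Uniformity in $\alpha$ is what unique continuation requires. Jerison and Kenig \cite{JK} proved \eqref{JK} for $L=\Delta$ in $\R^N$, with a constant depending only on $N$ and on the distance of $\alpha+N/q$ from the integers. They deduced that a nonzero solution of
\begin{equation}\label{schr}
\Delta u=Vu,\qquad V\in L^{N/2},
\end{equation}
has no interior zero of infinite order. For each $s<N/2$ there are nonzero smooth solutions with compact support and $V\in L^s$, see \cite{KT2}. Thus $N/2$ is a lower limit for all the uniqueness theorems below.

\smallskip

We turn to solutions vanishing on a relatively open set $\Sigma\subset\partial\Om$. Here two questions arise. Can a nonzero solution vanish to infinite order at a point of $\Sigma$? Can its normal derivative vanish on a subset of $\Sigma$ of positive measure? The second one goes back to Lin \cite{lin}.

If $\partial\Om$ is smooth, a reflection reduces the first question to the interior theorem of Koch and Tataru \cite{KT1}. For less regular boundaries the usual tool is the frequency function. For harmonic functions it gives a negative answer to both questions in convex domains, by the work of Adolfsson, Escauriaza and Kenig \cite{AEK}, and in $C^{1,\delta}$ and Dini domains \cite{AE,KN}. The second question has a negative answer also in $C^1$ domains \cite{tolsa} and in quasiconvex domains \cite{cai}. Various classes of lower order terms are treated in \cite{tao,FF,BG}, and Wang and Zhu \cite{WZ} have recently obtained boundary estimates in Dini domains for $V\in L^s$, $s>N$. Carleman estimates in $L^p$ up to a regular boundary, with nonsingular weights, are proved in \cite{CT,DET,LT}. We know of no result reaching the exponent $N/2$, or all exponents above it, in convex or $C^{1,\delta}$ domains.

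We work with Lipschitz domains which are star-shaped at the boundary point up to a logarithmic error, see Definition \ref{star}. Convex and $C^{1,\delta}$ domains have this property at every point. With the $x_N$ axis pointing into $\Om$, let
\begin{equation}\label{rho}
\ell(x)=-\log|x|,\qquad \rho(x)=|x|\,\ell(x)\exp\Big(-\frac{x_N}{|x|\,\ell(x)^3}\Big).
\end{equation}
We prove in Theorem \ref{main-ineq} that
\begin{equation}\label{intro-ineq}
\|\rho^\alpha\ell^{6}Lu\|_p\ge C\|\rho^\alpha u\|_q\qquad\text{for all }\alpha\le\alpha_0,
\end{equation}
where $u\in H^1_0(\Om)$ has compact support in a small punctured ball and $C$ is independent of $\alpha$. There are no exceptional exponents in this range and no restrictions on $b,c$. For convex and $C^{1,\delta}$ domains we obtain the following answers to the questions above.

\begin{itemize}
\item[(a)] In every dimension, a nonzero solution of \eqref{schr} has $\partial_\nu u\neq0$ almost everywhere on $\Sigma$ (Theorem \ref{main}).
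\item[(b)] Its zeros of infinite order on $\Sigma$ form a set of Hausdorff dimension zero. This set is empty if $V\in L^s$ for some $s>N/2$ (Corollary \ref{dimzero}).
\item[(c)] The set is empty for every $V\in L^{N/2}$ if $N=3,4$ (Theorem \ref{critical}).
\item[(d)] If $N\ge8$, it can be nonempty, even in a convex polyhedron (Theorem \ref{counter}).
\end{itemize}

In particular, the theorem of Jerison and Kenig extends to the boundary of convex domains in low dimensions and does not extend in high dimensions. We do not know whether (c) or (d) is the correct statement for $N=5,6,7$. Potentials are complex valued throughout, and our example uses this freedom. It shows that for $N\ge8$ some positive power of $\ell$ is needed in \eqref{intro-ineq}. We do not claim that the power $6$ is optimal.

\smallskip

We comment on the method. At a boundary point the sphere is replaced by a rough cross-section which varies with the radius. Its spectral gaps may tend to zero, and this is the source of (d). Our proof of \eqref{intro-ineq} therefore uses no spectral information. The last factor in \eqref{rho} makes the gradient of the weight transversal to $\partial\Om$, much as the deformations in \cite{AE,KN} restore star-shapedness. An $L^2$ estimate then controls the weighted function in a boundary layer of relative width $1/|\alpha|$. After extension by zero, the boundary appears only as a source supported in this layer. Transversality is used a second time to show that the restriction theorem handles such a source as well as it handles an $L^p$ function. The use of restriction estimates comes from Kenig, Ruiz and Sogge \cite{KRS}, and we need them in the form given by Haberman \cite{hab}. Localization to small balls and convex weights adapted to the potential are familiar from the interior theory, see \cite{KT1}.

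\smallskip

The paper is organized as follows. Section 2 moves the problem to a cylinder and contains the counterexample. Section 3 studies the conjugated operator, and Section 4 derives \eqref{intro-ineq}. Statements (a) and (b) are proved in Section 5, and (c) in Section 6. Three auxiliary results are placed in the Appendix.

\bigskip
\noindent\textbf{Notation.} We write $x=(x',x_N)$ and $B_r=\{|x|<r\}$. The gradient and the Laplace--Beltrami operator of $S^{N-1}$ are $\nabla_0$ and $\Delta_0$, and $\sigma$ is surface measure on $\partial\Om$. Functions defined in $\Om$ are extended by zero. A function $u$ vanishes to infinite order at $x_0$ if $\int_{|x-x_0|<r}|u|^2=O(r^n)$ as $r\to0$, for every $n$. The exponents $p,q$ are always those above.

\section{Basic results and methods}\label{basic}

\begin{defi}\label{star}
An open set $\Om$ is almost star-shaped at $x_0\in\partial\Om$ if, after a rigid motion taking $x_0$ to $0$, there are $R_0\in(0,1)$, $K\ge0$ and a Lipschitz function $\psi$ on $\R^{N-1}$ with $\psi(0)=0$ such that $\Om\cap B_{R_0}=\{x_N>\psi(x')\}\cap B_{R_0}$ and
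\begin{equation}\label{S}
x'\cdot\nabla\psi(x')-\psi(x')\ge-K\frac{|x'|}{|\log|x'||^{4}}\qquad\text{for a.e. }|x'|<R_0 .
\end{equation}
\end{defi}

A convex $\psi$ satisfies \eqref{S} with $K=0$. The condition also holds if $\nabla\psi$ has modulus of continuity $O(|\log r|^{-4})$, and it is preserved by sums.

We identify $\R^N\setminus\{0\}$ with the cylinder $M=\R\times S^{N-1}$ through $x=e^{-t}\omega$, so that $t=\ell(x)$. Gradients, Hessians and norms of functions on $M$ refer to the product metric and to the measure $dt\,d\omega=|x|^{-N}dx$. Let
\[
\Delta_M=D_{tt}+\Delta_0,\qquad A=\Delta_M-D,\qquad D=b+\Big(\frac{N-2+c}{2}\Big)^2 .
\]
In spherical coordinates one finds
\begin{equation}\label{change}
y=|x|^{\frac{N-2+c}2}u\quad\Longrightarrow\quad Ay=|x|^{\frac{N+2+c}{2}}Lu .
\end{equation}
The equation $Lu=Vu$ becomes $Ay=Wy$ with $W=|x|^2V$, and $\|W\|_{L^{N/2}(M)}=\|V\|_{N/2}$. The weight \eqref{rho} is $\rho=e^{-\varphi}$, where
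\[
\varphi=t-\log t+\frac{\omega_N}{t^3}.
\]
We put $X=\nabla\varphi$ and write $Xw=X\cdot\nabla w$. As $t\to\infty$,
\begin{equation}\label{phi}
X=D_t+O(t^{-1}),\quad \nabla^2\varphi=t^{-2}dt\otimes dt+O(t^{-3}),\quad \nabla\Delta_M\varphi=O(t^{-3}).
\end{equation}

Let $\Om$ be almost star-shaped at $0$. The function
\[
h=\frac{x_N-\psi(x')}{|x|}
\]
is Lipschitz on $M$. For large $T$, the part of $\Om$ in $M_T=\{t>T\}$ is $\Om_T=\{h>0\}\cap M_T$.

\begin{lem}\label{transv}
If $T$ is large, then $Xh\ge\frac14t^{-3}$ almost everywhere in $M_T\cap\{|h|<\frac12\}$. The flow $\Theta_s$ of $X$ maps $\Om_T$ into itself for $s\ge0$.
\end{lem}
{\sc Proof.} The Euclidean field $|x|D_N$ equals $-\omega_ND_t+\nabla_0\omega_N$. Hence
\[
X=(D_t\varphi+t^{-3}\omega_N)D_t+t^{-3}|x|D_N ,
\]
and the first coefficient lies in $(0,2)$. By \eqref{S},
\[
D_th=\frac{x'\cdot\nabla\psi-\psi}{|x|}\ge-Kt^{-4},\qquad |x|D_Nh=1-h\,\omega_N .
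\]
Therefore $Xh\ge\frac12t^{-3}-2Kt^{-4}$ where $|h|<\frac12$, which gives the first claim. It follows that $h$ is nondecreasing in this region along almost every trajectory, and by continuity along all of them. Since $t$ increases too, the second claim follows. \qed

Before proving any inequality we show what can go wrong at a boundary point. The solution below passes from one homogeneous harmonic function to the next, as in the constructions of Meshkov \cite{mesh} and Wolff \cite{wolff}. Here consecutive degrees are extremely close, so that each passage can be made very slowly and with a very small potential.

\begin{teo}\label{counter}
Let $N\ge8$. There are a convex polyhedral cone $\mathcal C\subset\R^N$ with vertex $0$, a function $V\in L^{N/2}(\mathcal C\cap B_1)$ and a nonzero $u\in H^1(\mathcal C\cap B_1)$ such that $\Delta u=Vu$, $u=0$ on $\partial\mathcal C\cap B_1$, and $u$ vanishes to infinite order at $0$. Moreover $\ell^\gamma V\in L^{N/2}$ for $0\le\gamma<\frac3{10}-\frac2N$.
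\end{teo}
{\sc Proof.} Write $\R^N=\C^4\times\R^{N-8}$, let $a_i=2\cdot2^{i/5}$ and define
\[
\mathcal C=\{0<\arg z_i<\pi/a_i,\ i=1,\dots,4\},\qquad \Gamma=\mathcal C\cap S^{N-1}.
\]

\emph{Step 1: harmonic functions.} For integers $m_i\ge1$ let $\Pi=\prod_{i=1}^4{\rm Im}\,z_i^{a_im_i}$. If $H$ is a polynomial in $r_1=|z_1|^2$, $r_2=|z_2|^2$, then
\[
\Delta(H\Pi)=4\,\Pi\sum_{i=1}^2\big(r_iD_{r_i}^2+(1+a_im_i)D_{r_i}\big)H .
\]
The operator on the right maps the homogeneous polynomials of degree $n$ into those of degree $n-1$, so it annihilates some real $H\ne0$ of degree $n$. Then $H\Pi$ is harmonic in $\mathcal C$, of class $C^1$ in $\overline{\mathcal C}$, zero on $\partial\mathcal C$ and homogeneous of degree $2n+\sum a_im_i$.

Put $k_j=j^{1/5}$. By Lemma \ref{dioph}, for each $j\ge j_0$ there is such a function with degree $d_j\in[k_j,k_j+Ck_j^{-4}]$. Let $\phi_j$ be its restriction to $\Gamma$ and $\lambda_j=d_j+\frac{N-2}2$. With $b=c=0$ we have
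\begin{equation}\label{modes}
A\big(F(t)\phi_j\big)=(F''-\lambda_j^2F)\phi_j,\qquad |\lambda_{j+1}-\lambda_j|\le Ck_j^{-4}.
\end{equation}
We factor $H$ over $\C$ and multiply it by a positive constant. Then $|\phi_j|$ is a product of at most $2k_j$ functions of the forms
\[
|\mu_1r_1+\mu_2r_2|\ \text{ with }|\mu_1|^2+|\mu_2|^2=1,\qquad |z_i|^{a_i},\qquad|\sin(a_im_i\arg z_i)| .
\]
Each factor is at most $1$, and the integral over $\Gamma$ of its power $-\frac14$ is bounded by a constant depending only on $N$. Indeed, under surface measure $(r_1,r_2)$ has a bounded density, $\arg z_i$ is uniformly distributed, and $a_i<4$. The inequality between arithmetic and geometric means gives
\begin{equation}\label{small}
|\phi_j|\le1,\qquad\int_\Gamma|\phi_j|^{-\eps}\,d\omega\le C\quad\text{for }0\le\eps\le\frac1{8k_j}.
\end{equation}

\emph{Step 2: the solution.} Fix $\chi\in C^\infty([0,1])$ with $0<\chi\le1$ on $[0,1)$, $\chi=1$ on $[0,\frac12]$ and $\chi(s)=1-s$ near $1$. Let $t_{j_0}=1$, $t_{j+1}=t_j+j$ and $n_j=\lceil12Nk_j\rceil$. For $t\in[t_j,t_{j+1}]$ put $s=(t-t_j)/j$ and
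\begin{gather*}
F=\chi(s)^{n_j}e^{-\lambda_j(t-t_j)},\qquad G=\chi(1-s)^{n_j}e^{-\lambda_{j+1}(t-t_j)},\\
y=c_j\big(F\phi_j+iG\phi_{j+1}\big),
\end{gather*}
where $c_{j_0}=1$ and $c_{j+1}=ic_je^{-j\lambda_{j+1}}$. For $t\le1$ let $y=e^{-\lambda_{j_0}(t-1)}\phi_{j_0}$. The pieces match with two derivatives in $t$.

If $k(t)=k_j$ on $[t_j,t_{j+1})$, then $|y|\le2\exp(-\int_1^tk)$ for $t\ge1$. The norm of $\nabla y(t,\cdot)$ in $L^2(\Gamma)$ obeys the same bound with an extra factor $Ck(t)$. Since $k(t)\to\infty$ and $k(t)\le Ct$, the function $u=|x|^{-(N-2)/2}y$ belongs to $H^1(\mathcal C\cap B_1)$ and vanishes to infinite order at $0$.

\emph{Step 3: the potential.} As $y\neq0$ almost everywhere, we may define $W=Ay/y$. Let $\frac12\le s<1$. Then $G''=\lambda_{j+1}^2G$, and with $\chi=\chi(s)$ we have
\[
\frac{|F''-\lambda_j^2F|}{F}\le C\Big(\frac{\lambda_jn_j}{j\chi}+\frac{n_j^2}{j^2\chi^2}\Big)\le\frac{C}{k_j^3\chi^2},\qquad \frac FG\le\chi^{n_j}e^{Ck_j}.
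\]
The second bound comes from \eqref{modes}. Since $\phi_j,\phi_{j+1}$ are real, $|y/c_j|$ dominates both $F|\phi_j|$ and $G|\phi_{j+1}|$. Using $\min(1,r)\le r^{2/n_j}$ we obtain
\[
|W|\le\frac{C}{k_j^3\chi^2}\min\Big(1,\frac{F}{G|\phi_{j+1}|}\Big)\le Ck_j^{-3}|\phi_{j+1}|^{-2/n_j}.
\]
For $0<s\le\frac12$ the roles of the two terms are exchanged, and the same bound holds with $\phi_j$. By \eqref{small} and $t_{j+1}\le Cj^2$,
\[
\int_{t_j}^{t_{j+1}}\!\!\int_\Gamma|t^\gamma W|^{N/2}\le C\,j^{\gamma N}\,j\,k_j^{-3N/2}=C\,j^{1+\gamma N-3N/10}.
\]
The series converges when $\gamma<\frac3{10}-\frac2N$, and $V=|x|^{-2}W$ has the required properties. \qed

\section{The operator $P=e^{\Phi}Ae^{-\Phi}$}\label{P}

From now on $\Om$ is almost star-shaped at $0$, and $\cO$ denotes either $\Om_T$ or $M_T$. Let $\cH(\cO)$ be the space of functions in $H_0^1(\cO)$ which vanish outside a compact subset of $M_{T+2}$. For a parameter $\tau\ge1$ we define
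\[
\|w\|_{+,E}^2=\int_E\big(|\nabla w|^2+\tau^2|w|^2\big),
\]
and omit $E$ when it is the whole space. The norm dual to $\|\cdot\|_+$ on $H^1_0(\cO)$ is $\|\cdot\|_-$. The Sobolev inequality on $M$ gives the second of the bounds
\begin{equation}\label{dual}
\|f\|_-\le\tau^{-1}\|f\|_2,\qquad\|f\|_-\le C\|f\|_p .
\end{equation}

We use weights $\Phi=g(\varphi)$, where $g\in C^{2,1}(\R)$ satisfies
\begin{equation}\label{g}
\tau\le g'\le2\tau,\qquad g''\ge0,\qquad|g'''|\le\tau g'' .
\end{equation}
Since $g''(s)\ge g''(s_0)e^{-\tau|s-s_0|}$ and $\int g''\le\tau$, we also have $g''\le\tau^2$. With the derivatives of $g$ evaluated at $\varphi$,
\[
Pw=\Delta_Mw-2g'Xw+Uw,\qquad U=(g'^2-g'')|X|^2-g'\Delta_M\varphi-D,
\]
so that $|U|\le C\tau^2$. Constants may depend on $N,b,c,\Om$, but never on $\tau$ or $g$. Testing $Pw$ with $\theta^2\overline w$, where $\theta\ge0$ is locally Lipschitz and $w\in H^1_0(\cO)$ has compact support, we get the Caccioppoli inequality
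\begin{equation}\label{cacc}
\|\theta\nabla w\|_2^2\le C\|(\tau\theta+|\nabla\theta|)w\|_2^2+C|\langle Pw,\theta^2\overline w\rangle| .
\end{equation}

\subsection{The operator $P$ in $L^2$}

Set $m=g''(\varphi)+\tau t^{-2}$. Then $m\le C\tau^2$ and $|\nabla m|\le C\tau m$. We define
\[
[w]^2=\|Xw\|_2^2+\int m\big(|w|^2+\tau^{-2}|\nabla w|^2\big).
\]

\begin{prop}\label{L2}
If $T$ is large enough, then $[w]\le C\|Pw\|_-$ for all $\tau\ge1$, all $g$ satisfying \eqref{g} and all $w\in\cH(\cO)$.
\end{prop}
{\sc Proof.} The coefficients are real, so we may take $w$ real. We first consider $w\in H_0^1(\cO)$ with compact support in $M_T$ and $Pw\in L^2(\cO)$, and show that
\begin{equation}\label{L2bis}
[w]\le C\tau^{-1}\|Pw\|_2 .
\end{equation}
By Lemma \ref{transv}, $w_s=w\circ\Theta_{-s}$ belongs to $H_0^1(\cO)$ for $s\ge0$. Consequently
\[
\frac12\int|\nabla w_s|^2-\frac12\int|\nabla w|^2\ge\int\nabla w\cdot\nabla(w_s-w)=-\int_\cO(w_s-w)\Delta_Mw .
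\]
We change variables in the first integral, divide by $s$ and let $s\to0^+$. The result is
\[
-\int_\cO Xw\,\Delta_Mw\ge\int\Big(\nabla^2\varphi(\nabla w,\nabla w)-\frac12\Delta_M\varphi\,|\nabla w|^2\Big).
\]
Let $Y=Xw+\frac12w\Delta_M\varphi$. Since $2wY={\rm div}(w^2X)$, integration by parts gives
\begin{align}\label{identity}
-\int_\cO Y\,Pw\ge{}&\int g'\Big(Y^2+(Xw)^2-\frac14(\Delta_M\varphi)^2w^2\Big)+\frac12\int(XU)w^2\\
&+\int\Big(\nabla^2\varphi(\nabla w,\nabla w)+\frac12w\,\nabla\Delta_M\varphi\cdot\nabla w\Big).\nonumber
\end{align}
From \eqref{phi} and \eqref{g} we obtain, for large $T$,
\begin{align*}
XU&=(2g'g''-g''')|X|^4+2(g'^2-g'')\nabla^2\varphi(X,X)-g''|X|^2\Delta_M\varphi-g'X\Delta_M\varphi\\
&\ge\frac12\tau g''+\tau^2t^{-2}\ge\frac12\tau m .
\end{align*}
The term containing $(\Delta_M\varphi)^2$ and the last line of \eqref{identity} are together bounded below by
\[
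-C\int t^{-3}\big(|\nabla w|^2+\tau w^2\big)\ge-\frac{C\tau}T\int mw^2-C\tau^{-2}\|Pw\|_2^2 .
\]
Here we used \eqref{cacc} with $\theta=t^{-3/2}$, and $C$ is independent of $T$. We fix $T$ so large that $C/T\le\frac18$. Since $|\int YPw|\le\tau\|Y\|_2^2+\tau^{-1}\|Pw\|_2^2$, we arrive at
\[
\|Xw\|_2^2+\int mw^2\le C\tau^{-2}\|Pw\|_2^2 .
\]
Inequality \eqref{cacc} with $\theta=\sqrt m$ completes the proof of \eqref{L2bis}.

For a general $w\in\cH(\cO)$, let $z\in H^1_0(\cO)$ solve $(\Delta_M-\tau^2)z=Pw$, so that $\|z\|_+=\|Pw\|_-$. Take $\chi\in C_c^\infty(T,\infty)$ with $|\chi|+|\chi'|+|\chi''|\le C$ and $\chi(t)=1$ near the support of $w$. Then $P(w-\chi z)\in L^2(\cO)$, with norm at most $C\tau\|z\|_+$. Hence $[w-\chi z]\le C\|z\|_+$ by \eqref{L2bis}. Finally $[\chi z]\le C\|z\|_+$, because $m\le C\tau^2$. \qed

\subsection{The boundary layer}

In the rest of this section and in Section \ref{rellich} we take $g(s)=\tau s$. Let
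\[
\Lambda=\{0<h<1/\tau\}\cap M_T .
\]

\begin{prop}\label{layer}
For every $a\in\R$ there are $\tau_0$ and $C$ such that, for $\tau\ge\tau_0$ and $w\in\cH(\cO)$,
\begin{equation}\label{weighted}
\tau^{-1/2}\|t^{a-1}w\|_+\le C\|t^aPw\|_- .
\end{equation}
When $\cO=\Om_T$ we have in addition
\begin{equation}\label{layer-est}
\|t^{a-3}w\|_{+,\Lambda}\le C\|t^aPw\|_- .
\end{equation}
\end{prop}
{\sc Proof.} Suppose first that $a=0$. Then \eqref{weighted} is contained in Proposition \ref{L2}, since $m=\tau t^{-2}$.

To prove \eqref{layer-est}, let $w$ be real, $\tau\ge4$, $\gamma=(2/\tau-h)^+$ and $\Lambda'=\{0<h<2/\tau\}\cap M_T$. By \eqref{phi} we may assume that ${\rm div}(t^{-3}X)\le0$ in $M_T$. The integral of ${\rm div}(\gamma t^{-3}w^2X)$ is zero. Hence Lemma \ref{transv} yields
\[
\frac14\int_{\Lambda'}t^{-6}w^2\le\int_{\Lambda'}t^{-3}(Xh)w^2\le2\int\gamma t^{-3}w\,Xw\le\frac4\tau\|t^{-3}w\|_{L^2(\Lambda')}\|Xw\|_2 .
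\]
Thus $\tau\|t^{-3}w\|_{L^2(\Lambda')}\le C\|Pw\|_-$. Now use \eqref{cacc} with $\theta=\tau\gamma t^{-3}$. In $\Om_T$ the function $\tau\theta+|\nabla\theta|$ is at most $C\tau t^{-3}$ and vanishes almost everywhere outside $\Lambda'$. We get
\[
\|\theta\nabla w\|_2^2\le C\|Pw\|_-^2+C\|Pw\|_-\|\theta\nabla w\|_2 .
\]
As $\theta\ge t^{-3}$ on $\Lambda$, this proves \eqref{layer-est} for $a=0$.

For general $a$, \eqref{dual} and the case $a=0$ of \eqref{weighted} give
\[
\|P(t^aw)-t^aPw\|_-\le C\tau^{-1}\|t^{a-1}w\|_+\le C\tau^{-1/2}\|P(t^aw)\|_- .
\]
For large $\tau$ it follows that $\|P(t^aw)\|_-\le2\|t^aPw\|_-$, and we apply the case $a=0$ to $t^aw$. \qed

\subsection{The operator $P$ on small balls}

\begin{lem}\label{local}
Let $\tau$ be large and let $Q\subset M$ be a ball of radius $\tau^{-1/2}$ with centre $(t_Q,\omega_Q)\in M_{T+1}$.
\begin{itemize}
\item[(i)] If $v\in H^1(M)$ is supported in $Q$ and $Pv\in L^2$, then
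\[
\|v\|_q\le C\big(\tau^{-1/4}\|v\|_++\tau^{-3/4}\|Pv\|_2\big).
\]
\item[(ii)] Let $F$ be a distribution supported in $Q$ such that
\[
|\langle F,z\rangle|\le\cN\big(\|z\|_{L^q(Q)}+t_Q^{-3/2}\|z\|_{+,\Lambda\cap Q}\big),\qquad z\in H^1(M).
\]
Then there is $v\in H^1(M)$, supported in the double ball $2Q$, with
\[
\|v\|_q+\tau^{-3/4}\|Pv-F\|_2\le C\cN .
\]
\end{itemize}
\end{lem}
{\sc Proof.} We use the Euclidean coordinates $x=e^{t_Q-t}\omega$. They map $2Q$ into a ball $B$ with centre $\omega_Q$ and radius $C\tau^{-1/2}$. We multiply functions by $|x|^{-(N-2)/2}$ and right hand sides by $|x|^{-(N+2)/2}$. All the norms in the statement change by bounded factors. By \eqref{change} with $b=c=0$, the operator $P$ takes in $B$ the form
\begin{equation}\label{freeze}
P_\zeta+O(\tau^{1/2})\cdot\nabla+O(\tau^{3/2}),\qquad P_\zeta=\Delta-2\zeta\cdot\nabla+|\zeta|^2 .
\end{equation}
Here $\zeta=\tau\nabla_x\varphi(\omega_Q)$, and $\tau/2\le|\zeta|\le2\tau$. Applied to $v$, the error terms in \eqref{freeze} have $L^2$ norm at most $C\tau^{1/2}\|v\|_+$. So (i) follows from Proposition \ref{const}(i).

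For (ii) we claim that every line parallel to $\zeta$ meets $\Lambda\cap Q$ in a set of length at most $Ct_Q^3/\tau$. If $\Lambda\cap Q\neq\emptyset$, then $|h|<\frac12$ on $B$. The two metrics are conformal, and the direction of $\nabla_x\varphi$ varies by $O(\tau^{-1/2})$ on $B$. By Lemma \ref{transv}, the derivative of $h$ in the direction $\zeta/|\zeta|$ is therefore at least $c_1t_Q^{-3}-C_1\tau^{-1/2}$ on $B$, with $c_1>0$. If $2C_1\tau^{-1/2}\le c_1t_Q^{-3}$, the claim follows from the definition of $\Lambda$. Otherwise the diameter of $B$ is itself at most $Ct_Q^3/\tau$.

We can now apply Proposition \ref{const}(ii) with $\kappa=Ct_Q^3$, and obtain a function $v_0$ on $\R^N$. Let $v=\chi v_0$, where $\chi$ is supported in $2Q$, equals $1$ near $\overline Q$ and satisfies $|\nabla^j\chi|\le C\tau^{j/2}$ for $j\le2$. The commutator with $\chi$ has the same size as the error in \eqref{freeze}. Hence
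\[
\|Pv-F\|_2\le C\|P_\zeta v_0-F\|_2+C\tau^{1/2}\|v_0\|_+\le C\tau^{3/4}\cN ,
\]
while $\|v\|_q\le C\|v_0\|_q\le C\cN$. \qed

\section{Rellich inequalities at a boundary point}\label{rellich}

\begin{teo}\label{main-ineq}
Let $N\ge3$, let $b,c,\beta\in\R$ and let $\Om$ be almost star-shaped at $0$. There are $R,C>0$ and $\alpha_0<0$ such that
\begin{align}
\big\|\rho^\alpha\ell^{\beta+1}|x|\,Lu\big\|_{L^2(\Om)}&\ge C|\alpha|^{3/2}\big\|\rho^\alpha\ell^\beta|x|^{-1}u\big\|_{L^2(\Om)},\label{R2}\\[1ex]
\big\|\rho^\alpha\ell^{\beta+6}Lu\big\|_{L^p(\Om)}&\ge C\big\|\rho^\alpha\ell^\beta u\big\|_{L^q(\Om)}\label{Rp}
\end{align}
for every $\alpha\le\alpha_0$ and every $u\in H_0^1(\Om)$ with compact support in $B_R\setminus\{0\}$ for which the left hand side is finite.
\end{teo}
{\sc Proof.} Take $R=e^{-T-3}$, $\tau=\frac c2-\alpha$, $a=\beta+\frac c2$ and $w=e^{\tau\varphi}y$, with $y$ as in \eqref{change}. Let $f=Pw$ in $\Om_T$. Since $|x|$ is comparable to $\rho/\ell$, inequality \eqref{R2} follows from \eqref{weighted} and \eqref{dual}. For the same reason \eqref{Rp} is equivalent to
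\begin{equation}\label{cyl}
\|t^aw\|_q\le C\|t^{a+6}f\|_p .
\end{equation}

Cover $M$ by balls $Q$ of radius $\tau^{-1/2}$ whose doubles have bounded overlap. Let $(\chi_Q)$ be a subordinate partition of unity with $|\nabla^j\chi_Q|\le C\tau^{j/2}$ for $j\le2$. Let $F$ be the distribution obtained by applying $P$ to $w$ in the whole of $M_T$, that is,
\[
\langle F,z\rangle=\int_{\Om_T}\big(-\nabla w\cdot\nabla z+(Uw-2\tau Xw)z\big).
\]
This expression equals $\int fz$ when $z\in H^1_0(\Om_T)$. In $\Om_T$ put $\eta=(1-\tau h)^+$. For $z\in H^1(M)$ the function $(1-\eta)\chi_Qz$ belongs to $H^1_0(\Om_T)$, whereas $\eta\chi_Qz$ vanishes outside $\Lambda\cap Q$. Therefore
\[
|\langle\chi_QF,z\rangle|\le\|f\|_{L^p(Q)}\|z\|_{L^q(Q)}+C\|w\|_{+,\Lambda\cap Q}\|z\|_{+,\Lambda\cap Q}.
\]
For each of the finitely many $Q$ meeting the support of $w$, we apply Lemma \ref{local}(ii) to $\chi_QF$ with
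\[
\cN_Q=C\big(\|f\|_{L^p(Q)}+t_Q^{3/2}\|w\|_{+,\Lambda\cap Q}\big),
\]
and call $v_Q$ the resulting function. Set $\cN^2=\sum t_Q^{2a+2}\cN_Q^2$. Using $p\le2$, then \eqref{layer-est} and \eqref{dual}, we find
\begin{equation}\label{N}
\cN\le C\|t^{a+1}f\|_p+C\|t^{a+5/2}w\|_{+,\Lambda}\le C\|t^{a+6}f\|_p .
\end{equation}

Let $v=\sum v_Q$ and $w'=w-v$. Then $w'\in\cH(M_T)$, and in $M_T$ we have $Pw'=\sum(\chi_QF-Pv_Q)\in L^2$. Bounded overlap and $q\ge2$ give
\begin{equation}\label{v}
\|t^av\|_q+\tau^{-3/4}\|t^{a+1}Pw'\|_2\le C\cN .
\end{equation}
By \eqref{weighted} with $\cO=M_T$,
\[
\tau^{-1/4}\|t^aw'\|_+\le C\tau^{-3/4}\|t^{a+1}Pw'\|_2\le C\cN .
\]
We apply Lemma \ref{local}(i) to each $\chi_Qw'$, observing that
\[
\|P(\chi_Qw')\|_2\le\|Pw'\|_{L^2(Q)}+C\tau^{1/2}\|w'\|_{+,Q}.
\]
After multiplying by $t_Q^a$ and summing the squares we obtain
\[
\|t^aw'\|_q\le C\big(\tau^{-1/4}\|t^aw'\|_++\tau^{-3/4}\|t^aPw'\|_2\big)\le C\cN .
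\]
Together with \eqref{N} and \eqref{v}, this proves \eqref{cyl}. \qed

\section{Unique continuation at the boundary}\label{uc}

\subsection{Zeros of infinite order}

We call $u$ a \emph{Dirichlet solution near $0$} if, for some $r>0$, we have $\chi u\in H_0^1(\Om)$ for all $\chi\in C_c^\infty(B_r\setminus\{0\})$, and $Lu=Vu$ in $\Om\cap B_r$. Since $V$ is complex, this covers the differential inequality $|Lu|\le|Vu|$.

\begin{teo}\label{sucp}
Let $N\ge3$, let $\Om$ be almost star-shaped at $0$ and assume that $\ell^6V\in L^{N/2}$ near $0$. A Dirichlet solution which vanishes to infinite order at $0$ is zero in a neighbourhood of $0$.
\end{teo}
{\sc Proof.} By \eqref{change}, $Ay=Wy$ in $\Om_T$ for large $t$, and there $e^{nt}y\in L^2$ for every $n$. If $\chi(t)$ is a cut-off adapted to an interval $I$ of length $2$, testing the equation with $\chi^2\overline y$ gives
\[
\|\chi y\|_{H^1}^2\le C\|y\|_{L^2(t\in I)}^2+C\|W\|_{L^{N/2}(t\in I)}\|\chi y\|_{H^1}^2 .
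\]
The last term can be absorbed when $I$ is far enough out. So for large $t$ we have $e^{nt}y\in H^1$ for every $n$.

Let $s_0$ be large, and let $\chi$ now be a smooth function of $\varphi$ equal to $0$ for $\varphi\le s_0$ and to $1$ for $\varphi\ge s_0+1$. Put $\Phi=\tau(\varphi-s_0-1)$ and $w=e^{\Phi}\chi y$. In $\Om_T$,
\begin{equation}\label{Pw}
Pw=Ww+e^\Phi f_0,\qquad f_0=2\nabla\chi\cdot\nabla y+y\,\Delta_M\chi,
\end{equation}
and $\Phi\le0$ on the support of $f_0$. Because of the decay of $y$, a truncation at infinity shows that \eqref{cyl} applies to $w$. By H\"older's inequality,
\[
\|w\|_q\le C\|t^6W\|_{L^{N/2}(\varphi>s_0)}\|w\|_q+C\|t^6f_0\|_p .
\]
We fix $s_0$ so that the coefficient of $\|w\|_q$ on the right is at most $\frac12$. Then $\|w\|_q$ stays bounded as $\tau\to\infty$, which forces $y=0$ where $\varphi>s_0+1$. \qed

\begin{os}{\rm
The same proof would work with any power $\ell^\gamma$ for which \eqref{intro-ineq} holds. By Theorem \ref{counter}, when $N\ge8$ the exponent $6$ cannot be replaced by any $\gamma<\frac3{10}-\frac2N$, even for the Laplacian in convex polyhedra.}
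\end{os}

In the rest of this section we make the following assumptions.
\begin{itemize}
\item[(H)] $\Om\subset\R^N$, $N\ge3$, is a bounded connected Lipschitz domain and $\Sigma\subset\partial\Om$ is relatively open. The function $u\in H^1(\Om)$ is not identically zero, has zero trace on $\Sigma$, and solves $\Delta u=Vu$ with $V\in L^{N/2}(\Om)$.
\end{itemize}
Such a $u$ belongs to $W^{2,p}_{loc}(\Om)$. By the interior theorem of \cite{JK}, it cannot vanish on a nonempty open subset of $\Om$.

\begin{cor}\label{dimzero}
Assume {\rm(H)}. There is a set $E_V$ of Hausdorff dimension zero, depending only on $V$, such that $u$ does not vanish to infinite order at any point of $\Sigma\setminus E_V$ where $\Om$ is almost star-shaped. If $V\in L^s(\Om)$ for some $s>N/2$, then $E_V=\emptyset$.
\end{cor}
{\sc Proof.} By Theorem \ref{sucp} we may take the Borel set
\[
E_V=\Big\{x_0\in\partial\Om:\ \int_\Om|V(x)|^{N/2}\,\big|\log|x-x_0|\big|^{3N}dx=\infty\Big\}.
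\]
H\"older's inequality shows that it is empty when $s>N/2$. If it had positive dimension, Frostman's lemma would give a probability measure $\mu$ on $E_V$ which assigns mass at most $Cr^\delta$ to balls of radius $r$, for some $\delta>0$. Then $\int|\log|x-x_0||^{3N}d\mu(x_0)$ would be bounded for $x\in\Om$, contradicting Fubini's theorem. \qed

\subsection{Main result}

By Lemma \ref{normal}, under (H) the weak normal derivative $\partial_\nu u$ belongs to $L^1_{loc}(\Sigma)$. The passage from zeros of infinite order to sets of positive measure through points of density is classical, see \cite{FG,AEK}.

\begin{teo}\label{main}
Assume {\rm(H)}, and let $\Om$ be almost star-shaped at almost every point of $\Sigma$. Then $\partial_\nu u\neq0$ almost everywhere on $\Sigma$. In particular, this is true when $\Om$ is convex or of class $C^{1,\delta}$.
\end{teo}
{\sc Proof.} Suppose that $E=\{x\in\Sigma:\partial_\nu u=0\}$ has positive measure. By Corollary \ref{dimzero} there is a point of density of $E$, say $0$, at which $u$ does not vanish to infinite order. The function $H(r)=\int_{B_r}|u|^2$ is positive. If $H(r)/H(8r)$ tended to $0$ with $r$, then $H(r)$ would be $O(r^n)$ for every $n$. Hence $H(8r_k)\le CH(r_k)$ along a sequence $r_k\to0$. Define
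\[
u_k(x)=\Big(\frac{r_k^N}{H(r_k)}\Big)^{1/2}u(r_kx),\qquad V_k(x)=r_k^2V(r_kx),\qquad\Om_k=r_k^{-1}\Om .
\]
In $B_8$ the sets $\Om_k$ lie above graphs through $0$ with a common Lipschitz constant $K_0$. The functions $u_k$ have norm $1$ in $L^2(B_1)$ and are bounded in $L^2(B_8)$, while $V_k\to0$ in $L^{N/2}(B_8)$. The Caccioppoli and Sobolev inequalities show that $(u_k)$ is bounded in $H^1(B_4)$ and that $V_ku_k\to0$ in $L^p(B_4)$.

Let $S_k=(\partial\Om_k\cap B_2)\setminus r_k^{-1}E$. Since $0$ is a point of density, $\sigma(S_k)\to0$. Lemma \ref{normal} gives
\[
\int_{\partial\Om_k\cap B_2}|\partial_\nu u_k|\,d\sigma\le\|V_ku_k\|_{L^1(B_4)}+C\sigma(S_k)^{1/2}\longrightarrow0 .
\]
The extension of $u_k$ by zero satisfies $\Delta u_k=V_ku_k-(\partial_\nu u_k)\,\sigma$ in $B_2$. A subsequence therefore converges in $L^2(B_2)$ to a harmonic function of norm $1$ in $L^2(B_1)$. This limit vanishes on the open set $B_2\cap\{x_N<-K_0|x'|\}$, which is impossible. \qed

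\section{The critical case in dimensions three and four}

We now remove the logarithm from Theorem \ref{sucp} when $N\le4$. The weight is chosen according to the potential, and Proposition \ref{L2} is the only estimate needed.

\begin{teo}\label{critical}
Let $N=3$ or $N=4$, let $\Om$ be almost star-shaped at $0$ and assume that $V\in L^{N/2}$ near $0$. A Dirichlet solution which vanishes to infinite order at $0$ is zero in a neighbourhood of $0$. Consequently, in these dimensions Corollary \ref{dimzero} holds with $E_V=\emptyset$.
\end{teo}
{\sc Proof.} We keep $y,W,s_0,\chi,f_0$ from the proof of Theorem \ref{sucp}, and set $W=0$ outside $\Om_T\cap\{\varphi>s_0\}$. Let $\eps=\int|W|^{N/2}$. It tends to $0$ as $s_0\to\infty$, and we may assume $0<\eps\le1$, since Theorem \ref{sucp} covers the case $\eps=0$. Define $g$ by
\[
g''(s)=\frac{\tau^2}{2\eps}\int_{M_T}e^{-\tau|s-\varphi|}\,|W|^{N/2},\qquad g'(-\infty)=\tau,\qquad g(s_0+1)=0 .
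\]
Then $\int g''=\tau$ and \eqref{g} holds. The function $w=e^\Phi\chi y$, with $\Phi=g(\varphi)$, again satisfies \eqref{Pw}, and Proposition \ref{L2} applies to it after truncation at infinity.

Cover the support of $W$ by balls $Q$ of radius $1/\tau$ with bounded overlap. The oscillation of $\varphi$ on $Q$ is $O(1/\tau)$. Since $4/N\ge1$, at every point of $Q$ we have
\begin{equation}\label{four}
\|W\|_{L^{N/2}(Q)}^2=\Big(\int_Q|W|^{N/2}\Big)^{4/N}\le\int_Q|W|^{N/2}\le C\eps\,\tau^{-2}g''(\varphi).
\end{equation}
The Sobolev inequality $\|z\|_{L^q(Q)}\le C\|z\|_{+,Q}$ and \eqref{four} give, for $z\in H_0^1(\Om_T)$,
\[
\Big|\int Wwz\Big|\le C\sum_Q\|W\|_{L^{N/2}(Q)}\|w\|_{+,Q}\|z\|_{+,Q}\le C\sqrt\eps\,[w]\,\|z\|_+ .
\]
By Proposition \ref{L2} and \eqref{dual},
\[
[w]\le C\sqrt\eps\,[w]+C\tau^{-1}\|f_0\|_2 .
\]
Fix $s_0$ so that $C\sqrt\eps\le\frac12$. Then $\|t^{-1}w\|_2\le[w]$ is bounded uniformly in $\tau$. Where $\varphi>s_0+1$ we have $\Phi\ge\tau(\varphi-s_0-1)$, and letting $\tau\to\infty$ shows that $y=0$ there. \qed

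\section{Appendix}

\subsection{Estimates for constant coefficients}

In this subsection all norms are Euclidean. Let $\zeta\in\R^N$ with $\tau/2\le|\zeta|\le2\tau$, and choose coordinates $\xi=(\xi_1,\tilde\xi)$ with the first axis along $\zeta$. We use the following estimate, see \cite{KRS} and \cite[Section 3]{hab}. If $0<\lambda\le\tau/100$ and $\hat z$ is supported where $|\xi_1|\le2\lambda$ and $\big||\tilde\xi|-|\zeta|\big|\le6\lambda$, then
\begin{equation}\label{ST}
\|z\|_q\le C(\lambda/\tau)^{1/N}(\lambda\tau)^{1/2}\|z\|_2 .
\end{equation}
Indeed, $q$ is the Stein--Tomas exponent in $\R^{N-1}$. The restriction theorem contributes the factor $\lambda^{1/2}\tau^{1/q}$, and Bernstein's inequality in the first variable contributes $\lambda^{1/N}$.

\begin{prop}\label{const}
Let $\tau\ge10^4$ and $P_\zeta=\Delta-2\zeta\cdot\nabla+|\zeta|^2$. The following statements hold with $C$ depending only on $N$.
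\begin{itemize}
\item[(i)] $\|v\|_q\le C(\tau^{3/4}\|v\|_2+\tau^{-3/4}\|P_\zeta v\|_2)$ for $v\in H^2(\R^N)$.
\item[(ii)] Let $\kappa\ge1$ and let $E$ be a measurable set which meets every line parallel to $\zeta$ in length at most $\kappa/\tau$. Suppose that
\[
|\langle F,z\rangle|\le\cN\big(\|z\|_q+\kappa^{-1/2}\|z\|_{+,E}\big),\qquad z\in H^1(\R^N).
\]
Then there is $v\in H^1(\R^N)$ with
\[
\|v\|_q+\tau^{-1/4}\|v\|_++\tau^{-3/4}\|P_\zeta v-F\|_2\le C\cN .
\]
\end{itemize}
\end{prop}
{\sc Proof.} The symbol of $P_\zeta$ is $e(\xi)=|\zeta|^2-|\xi|^2-2i|\zeta|\xi_1$. Put $\mu=\tau^{3/2}$. For $\lambda=2^j\tau^{1/2}\le\tau/100$, $j\ge0$, let
\[
S_\lambda=\{\lambda\tau\le|e|+\mu<2\lambda\tau\},
\]
and let $S_\infty$ be the complement of the union of these sets. Estimate \eqref{ST} applies to functions with spectrum in $S_\lambda$. On $S_\infty$ we have $|\xi|^2+\tau^2\le C(|e|+\mu)$. Summing a geometric series, and using the Sobolev inequality for the part in $S_\infty$, we get
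\[
\|v\|_q\le C\big\|(|e|+\mu)^{1/2}\hat v\big\|_2 .
\]
Since $(|e|+\mu)^{1/2}\le\mu^{1/2}+\mu^{-1/2}|e|$, this proves (i).

Let $z$ have spectrum in $S_\lambda$. On each line parallel to $\zeta$, Bernstein's inequality gives $\sup|z|^2\le C\lambda\int|z|^2dx_1$, and the same is true of $\nabla z$. Hence
\[
\|z\|_{+,E}^2\le C\,\frac{\kappa\lambda}\tau\,\|z\|_+^2\le C\kappa\lambda\tau\|z\|_2^2 .
\]
Combining this with \eqref{ST}, we deduce by duality that
\begin{equation}\label{Fhat}
\|\hat F\|_{L^2(S_\lambda)}\le C(\lambda\tau)^{1/2}\cN,\qquad\big\|(|\xi|^2+\tau^2)^{-1/2}\hat F\big\|_2\le C\cN .
\end{equation}
Consider any $v$ with $|\hat v|\le2|\hat F|/(|e|+\mu)$, and let $v_\lambda$, $v_\infty$ be its parts with spectrum in $S_\lambda$, $S_\infty$. By \eqref{Fhat} and \eqref{ST},
\[
\|v_\lambda\|_q\le C(\lambda/\tau)^{1/N}\cN,\qquad\|v_\lambda\|_+\le C(\tau/\lambda)^{1/2}\cN,\qquad\|v_\infty\|_+\le C\cN .
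\]
Both sums over $\lambda$ are geometric, so
\begin{equation}\label{mult}
\|v\|_q+\tau^{-1/4}\|v\|_+\le C\cN .
\end{equation}
We choose $\hat v=\overline e\,\hat F/(|e|^2+\mu^2)$. The function $\mu^{-1}(F-P_\zeta v)$ has Fourier transform $\mu\hat F/(|e|^2+\mu^2)$, so it also satisfies \eqref{mult}. Therefore $\|F-P_\zeta v\|_2\le C\mu\tau^{-3/4}\cN=C\tau^{3/4}\cN$. \qed

\subsection{Normal derivatives on Lipschitz boundaries}

Normal derivatives are understood through Green's formula. We recall the Rellich--Ne\v cas theorem \cite[Chapter 5]{necas}: if $G$ is a bounded Lipschitz domain, $v\in H^1_0(G)$ and $\Delta v\in L^2(G)$, then
\begin{equation}\label{RN}
\|\partial_\nu v\|_{L^2(\partial G)}\le C\|\Delta v\|_{L^2(G)},
\end{equation}
where $C$ depends only on the diameter and the Lipschitz character of $G$.

\begin{lem}\label{normal}
Let $\Om\cap B_4=\{x_N>\psi(x')\}\cap B_4$, where $\psi(0)=0$ and $\psi$ has Lipschitz constant $K_0$. Let $u\in H^1(\Om\cap B_4)$ have zero trace on $\partial\Om\cap B_4$, and let $f=\Delta u\in L^p(\Om\cap B_4)$. Then $\partial_\nu u\in L^1(\partial\Om\cap B_2)$ and, for every measurable $S\subset\partial\Om\cap B_2$,
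\[
\int_S|\partial_\nu u|\,d\sigma\le\|f\|_{L^1(\Om\cap B_4)}+C(N,K_0)\,\sigma(S)^{1/2}\|u\|_{H^1(\Om\cap B_4)}.
\]
\end{lem}
{\sc Proof.} Let $G=\{|x'|<4,\ \psi(x')<x_N<4K_0+5\}$. If $v$ is as in \eqref{RN} and $z$ is harmonic in $G$ with Lipschitz boundary values, then $\int_{\partial G}z\,\partial_\nu v=\int_Gz\Delta v$. The maximum principle implies
\begin{equation}\label{L1}
\|\partial_\nu v\|_{L^1(\partial G)}\le\|\Delta v\|_{L^1(G)} .
\end{equation}
Since $L^p(G)$ embeds in both $L^1(G)$ and $H^{-1}(G)$, approximation shows that $\partial_\nu v$ is integrable and satisfies \eqref{L1} whenever $v\in H^1_0(G)$ and $\Delta v\in L^p(G)$.

Take $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. Write $\chi u=v_1+v_2$ with $v_1,v_2\in H_0^1(G)$, $\Delta v_1=\chi f$ and $\Delta v_2=2\nabla\chi\cdot\nabla u+u\Delta\chi$. It remains to apply \eqref{L1} to $v_1$ and \eqref{RN} to $v_2$. \qed

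\subsection{A Diophantine lemma}

The last lemma is a case of the classical transference between homogeneous and inhomogeneous approximation. We include a direct proof.

\begin{lem}\label{dioph}
Let $\vartheta=2^{1/5}$. There is $C$ such that, for every real $k\ge C$, one can find integers $n\ge0$ and $m_1,\dots,m_4\ge1$ with
\[
k\le2n+2\sum_{i=1}^4m_i\vartheta^i\le k+Ck^{-4}.
\]
\end{lem}
{\sc Proof.} The real embedding and two non-conjugate complex embeddings of $\mathbb Q(\vartheta)$ realize $\Z[\vartheta]$ as a lattice in $\R\times\C^2$. Given an integer $J\ge1$, the pigeonhole principle provides $\gamma\in\Z[\vartheta]$ with $0<|\gamma|\le J^{-4}$ and with coefficients $O(J)$ in the basis $1,\vartheta,\dots,\vartheta^4$. Its conjugates are $O(J)$.

For $x\in[0,1]$ choose $\beta\in\Z[\vartheta]$ at bounded distance from the point $(x/\gamma,0,0)$. Then $\xi=\beta\gamma$ satisfies $\xi-x=O(J^{-4})$, and its conjugates are $O(J)$. Thus there is an absolute integer $C_1$ such that $|\xi-x|\le C_1J^{-4}$ and all five coefficients of $\xi$ are smaller than $C_1J$ in modulus.

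Now let $J=\lfloor k/(100C_1)\rfloor$, $\xi_0=C_1J\sum_{i=1}^4\vartheta^i$ and $x_0=\frac k2+C_1J^{-4}-\xi_0$. Take for $x$ the fractional part of $x_0$. The number $\lfloor x_0\rfloor+\xi+\xi_0$ lies in $[\frac k2,\frac k2+2C_1J^{-4}]$, and for large $k$ its five coefficients are positive integers. \qed

\end{document}
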